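# Less-Noisy Approximation Breaks the Power-Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A channel with $q$ input letters is given. We wish to bound it from both sides by channels with few output letters, whose mutual informations differ by at most $\epsilon$. If the bounds must be a degraded and an upgraded version of the channel, then order $\epsilon^{-(q-1)/2}$ letters are necessary and sufficient. We show that both this power-law and the exponential dependence on $q$ disappear when degradation is replaced by the less-noisy order. Polar code construction and density evolution can be carried out in either order.

We prove four results. First, for fixed $q$, order $\log^{2(q-1)}(1/\epsilon)$ letters suffice, for all input distributions at once, and they are found deterministically in polynomial time. Second, this is optimal: for small $\epsilon$, the required number of letters is $\big(\Theta(\log^2(1/\epsilon)/q)\big)^{q-1}$, with absolute constants. Third, for every $q$, at most $(q/\epsilon)^3$ letters suffice, up to logarithmic factors. These bounds determine the logarithm of the required number of letters up to an absolute constant factor, for all $q$ and all $\epsilon$ below an absolute constant.

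The fourth result is algorithmic. For fixed $q$, the mutual information of a recursively defined channel can be computed to $B$ bits in time polynomial in $B$ and in the length of the recursion. Hence polar codes of length $N$ over any fixed alphabet can be constructed to inverse-polynomial accuracy in time $N\operatorname{polylog}N$. Also, the entropy rate of every stationary hidden Markov process with a fixed number of states can be computed in time polynomial in the number of bits required.

## I. Introduction

Coding theory often calls for the mutual information of a channel that is easy to define and far too large to write down. The synthetic channels of a polar code [1] are the standard example. The remedy of Tal and Vardy [2] is to follow the recursion that defines the channel, and after each step to replace the result by a degraded or an upgraded channel with $L$ output letters. This gives rigorous lower and upper bounds.

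The price of one such replacement is well understood. Let $q$ be the input alphabet size and $\epsilon$ the permitted change in mutual information. Tal [3] showed that degrading may require $L\ge (c/(q\epsilon))^{(q-1)/2}$, and offered this as a quantitative form of the curse of dimensionality in code construction. Kartowsky and Tal [4] matched the power of $\epsilon$ by greedy-merge, proved the same lower bound for upgrading, and matched it for $q=2$. Ordentlich and Tal [5] matched it for all $q$. So no better degrading or upgrading algorithm can improve the power-law.

We keep the scheme of [2] and change the order in which channels are compared. The less-noisy order of Körner and Marton [6] is weaker than degradation, yet it also bounds mutual information and is also preserved by the recursion. We ask how many letters are needed to sandwich a channel in this order. Table I compares the answers.

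**Table I. Output letters needed for accuracy $\epsilon$ in the worst case**

| Order | Fixed $q$, $\epsilon\to0$ | General $q$ |
|---|---|---|
| Degrading [3], [4] | $\Theta(\epsilon^{-(q-1)/2})$ | at least $(c/(q\epsilon))^{(q-1)/2}$ |
| Upgrading [4], [5] | $\Theta(\epsilon^{-(q-1)/2})$ | at least $(c/(q\epsilon))^{(q-1)/2}$ |
| Less-noisy, both sides (new) | $\Theta(\log^{2(q-1)}(1/\epsilon))$ | at most $C(q/\epsilon)^3\log^4(q/\epsilon)$ |

Our first result (Section III) is the polylogarithmic upper bound. The approximating channels mostly consist of a few of the original letters, slightly perturbed and reweighted. No letters are merged.

Our second result (Section IV) is a matching lower bound. It applies to every approximation of the mutual information by a channel with few letters, whether or not an order is imposed.

Our third result (Section V) is the bound that is polynomial in both $q$ and $1/\epsilon$. It shows that the exponential cost found in [3] is a property of degradation, and not of the channel being approximated.

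Our fourth result (Section VI) applies the first along a recursion. A step may multiply the error by a constant, but this now costs only a constant number of bits of precision. We obtain quasi-linear time construction of polar codes over every fixed alphabet. We also obtain a polynomial-time algorithm for the entropy rate of hidden Markov processes, a problem going back to Blackwell [7]. The classical bounds of Birch [8] take time exponential in the window length, and faster methods such as [9], [10] assume positivity or other special structure. We know of no earlier algorithm that is polynomial in the number of bits for all models.

The less-noisy order has been used in this area before. Sutter and Renes [11] showed that it orders the entropies of synthetic channels. Roozbehani and Polyanskiy [12] used it to bound density evolution. The closest work is that of Gu, Roozbehani and Polyanskiy [13], who obtain numerical less-noisy bounds for binary-input symmetric channels by matching one moment in each quantization interval.

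Several of our tools are borrowed. Local moment matching by Carathéodory's theorem appears in [14], and combining it with geometric cells is in the spirit of Newman's rational approximation [15]. Section V uses sensitivity sampling [16], [17] and leverage scores [18]. Treating the boundary states of a block as a channel input comes from polar coding with memory; see [5].

Two limitations should be stated. Our approximations are tools for analysis and design. They are not quantizers, and for a receiver that must quantize, the power-law stands. Also, the algorithm of Section V is randomized, while the running time of the deterministic algorithms has an exponent that grows with $q$.

## II. Framework and notation

The input alphabet is $\mathcal X=\{1,\dots,q\}$, with $q\ge2$, and $d\triangleq q-1$. Output alphabets are finite. Logarithms are natural unless a base is shown. The symbols $C$ and $c$ denote positive absolute constants, which may change from line to line.

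We identify an output letter $y$ of a channel $W$ with the vector $w_y=(W(y|x))_{x\in\mathcal X}$, and write $w_{yx}$ for its entries. A channel is thus a list of non-negative vectors that sum to the all-ones vector $\mathbf 1$. Zero vectors are discarded, and $|W|$ is the number of letters. A letter with a single non-zero entry is *noiseless*. For an input distribution $P$, let $I(P,W)=I(X;Y)$ and $H(P,W)=H(X|Y)$. Define the pseudometric
$$\Delta(W,V)\triangleq\max_P|I(P,W)-I(P,V)|.$$

Let $Y$ and $Z$ be the outputs of $W$ and $V$. We write $W\preceq V$, and call $V$ *less noisy* than $W$, if $I(U;Y)\le I(U;Z)$ for every finite-valued $U$ with $U-X-(Y,Z)$. This holds in particular if $W$ is degraded with respect to $V$.

An *$\epsilon$-sandwich* of $W$ is a pair of channels with
$$W^\downarrow\preceq W\preceq W^\uparrow,\qquad \Delta(W^\downarrow,W^\uparrow)\le\epsilon .$$
Its *size* is $\max(|W^\downarrow|,|W^\uparrow|)$. Both members are within $\epsilon$ of $W$. Let $L^*(q,\epsilon)$ be the least $L$ such that every channel with $q$ inputs has an $\epsilon$-sandwich of size at most $L$. Throughout, $0<\epsilon\le1/2$, and
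$$b\triangleq\log(1/\epsilon),\qquad \Lambda\triangleq\log(q/\epsilon),\qquad \omega(\delta)\triangleq\delta\log(eq/\delta).$$

We need two standard facts.

**Lemma 1.** *Let $X,X'$ take values in $\mathcal X$. If the laws of $(X,Y)$ and $(X',Y')$ are within total variation $\delta\le1/2$, then $|H(X|Y)-H(X'|Y')|\le\omega(\delta)$. In particular, if $W(\cdot|x)$ and $V(\cdot|x)$ are within total variation $\delta$ for all $x$, then $\Delta(W,V)\le\omega(\delta)$.*

*Proof.* Couple the pairs so that they differ with probability at most $\delta$, and let $J$ indicate that they differ. Then
$$H(X|Y)\le H(J)+\delta\log q+\Pr(J=0)\,H(X'|Y',J=0).$$
The last term is at most $H(X'|Y')$, and $H(J)\le\delta\log(e/\delta)$. Now exchange the two pairs. ∎

Let $P$ be a probability vector with positive entries, and let $v\in\mathbb R^q$. For a letter $w$, define
$$F(w)\triangleq\frac{\langle v,w\rangle^2}{\langle P,w\rangle},\qquad G(w)\triangleq\sum_x\frac{w_xv_x^2}{P_x}-F(w).$$
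With $a_x=P_xw_x$ and $f_x=v_x/P_x$, the usual formulas for a variance give
$$G(w)=\min_{t\in\mathbb R}\sum_x a_x(f_x-t)^2=\frac{\sum_{x<x'}a_xa_{x'}(f_x-f_{x'})^2}{\langle P,w\rangle}.\tag{1}$$
Thus, both $F$ and $G$ have the form
$$A(w)/\langle P,w\rangle,\quad A\text{ a quadratic form that is non-negative on }\mathbb R_+^q.\tag{2}$$
Let $F_W=\sum_yF(w_y)$ and $G_W=\sum_yG(w_y)$. Their sum does not depend on $W$. If $\sum_xv_x=0$, then $-F_W$ and $-G_W$ are the second derivatives of $I(\cdot,W)$ and $H(\cdot,W)$ at $P$ in direction $v$. The next lemma is essentially the criterion of [19], [20].

**Lemma 2.** *Let $0\le\gamma\le1$. In each case, suppose that the hypothesis holds for all positive $P$ and all $v$ with zero sum.*

*(a) If $(1-\gamma)F_W\le F_V\le F_W$, then $V\preceq W$ and $\Delta(W,V)\le\gamma\log q$.*

*(b) If $(1-\gamma)G_W\le G_V\le G_W$, then $V\succeq W$ and $\Delta(W,V)\le\gamma\log q$.*

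*Proof.* In (a), $I(\cdot,W)-I(\cdot,V)$ is concave. Since $I(U;Y)=I(P_X,W)-\mathbb E\,I(P_{X|U},W)$, Jensen's inequality gives $V\preceq W$. The function $I(\cdot,V)-(1-\gamma)I(\cdot,W)$ is also concave, and it vanishes at the vertices of the simplex. It is therefore non-negative, which bounds $\Delta$. In (b), we have $F_V\ge F_W$, so $V\succeq W$. The bound on $\Delta$ follows as before, with $H$ in place of $I$. ∎

## III. Upper bound on the sandwich size

### A. Main result

**Theorem 3.** *Every channel with $q$ inputs has an $\epsilon$-sandwich of size at most*
$$L=\big(C\Lambda(1+\Lambda/q)\big)^{q-1}.$$
*For a rational channel and rational $\epsilon$, a deterministic algorithm finds the sandwich in time polynomial in $L$ and in the input length.*

For fixed $q$, this is $L=O(\log^{2(q-1)}(1/\epsilon))$. We first bound the dynamic range of each letter. We then reduce the problem to approximating $F_W$ and $G_W$ with small *relative* error. Finally, we achieve this by matching moments. The first two steps are used again in Section V.

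Fix a power of two $\theta$ with $\epsilon/(80\Lambda)\le\theta\le\epsilon/(20\Lambda)$, and let $R\triangleq q/\theta$. Since $\Lambda\geq\log 4$,
$$\theta<1/50,\qquad \omega(\theta)\le\epsilon/4,\qquad \theta\log q\le\epsilon/20,\qquad \log R\le C\Lambda.\tag{3}$$

### B. Flat channels

Call a channel *flat* if, within each letter, any two non-zero entries have ratio at most $R$.

**Lemma 4.** *For every $W$ there are flat channels $W_1\preceq W\preceq W_2$, each within $\epsilon/4$ of $W$, such that all entries of $W_1$ are positive.*

*Proof.* Let $\bar w_y$ be the average of the entries of $w_y$. Then $\sum_y\bar w_y=1$ and $w_{yx}\le q\bar w_y$.

Let $W_1$ have the letters $(1-\theta)w_y+\theta\bar w_y\mathbf 1$. It is degraded with respect to $W$: with probability $\theta$, replace the output by an independent sample from $\bar w$. The entries of letter $y$ lie in $[\theta\bar w_y,q\bar w_y]$.

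To form $W_2$, set to zero every entry $w_{yx}<\theta\bar w_y$, and collect the mass removed from input $x$ in a new noiseless letter. This is an upgrade, since the new letter reveals $x$ and can be split back among the old letters. The remaining non-zero entries of letter $y$ lie in $[\theta\bar w_y,q\bar w_y]$.

In both cases, each row moves by at most $\theta$ in total variation. Apply Lemma 1 and (3). ∎

### C. From weights to channels

Non-negative weights $(s_y)$ form an *$F$-sparsifier* of a channel $W$ if
$$\Big|\sum_y(s_y-1)F(w_y)\Big|\le\theta F_W\quad\text{for all positive }P\text{ and all }v\in\mathbb R^q.\tag{4}$$
They form a *$G$-sparsifier* if (4) holds with $G$ in place of $F$ and, in addition, $\sum_ys_yw_y\le(1+\theta)\mathbf 1$ entrywise. The *size* of a sparsifier is its number of non-zero weights.

**Lemma 5.** *If $W_1$ has an $F$-sparsifier and $W_2$ has a $G$-sparsifier, both of size at most $L$, then $W$ has an $\epsilon$-sandwich of size at most $L+q$.*

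*Proof.* Let $(s_y)$ be the sparsifier of $W_2$, and let $w_y$ denote the letters of $W_2$. Take the letters $s_yw_y/(1+\theta)$, and complete them to a channel $W^\uparrow$ by adding at most $q$ noiseless letters. By (1), $G$ vanishes on noiseless letters. Hence
$$(1-2\theta)G_{W_2}\le G_{W^\uparrow}\le G_{W_2}.$$
By Lemma 2, $W^\uparrow\succeq W_2$ and $\Delta(W^\uparrow,W_2)\le2\theta\log q$.

Now let $(s_y)$ and $w_y$ refer to $W_1$, and put $r=\sum_y(s_y-1)w_y$. For fixed $P$, the sum in (4) is the quadratic form of
$$\mathcal E(v,v')=\sum_y(s_y-1)\frac{\langle v,w_y\rangle\langle v',w_y\rangle}{\langle P,w_y\rangle}.$$
By polarization, (4) implies $\mathcal E(v,v')^2\le\theta^2F_{W_1}(v)F_{W_1}(v')$, where we display the dependence on the direction. Take $v'=P$. Since $F_{W_1}(P)=1$ and $\mathcal E(v,P)=\langle v,r\rangle$, we get
$$\langle v,r\rangle^2\le\theta^2F_{W_1}(v).\tag{5}$$
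Taking also $v=P$ gives $|\langle P,r\rangle|\le\theta$ for all positive $P$. Thus $\|r\|_\infty\le\theta$.

Let $W^\downarrow$ have the letters $(1-2\theta)s_yw_y$, together with one more letter,
$$z=2\theta\mathbf 1-(1-2\theta)r .$$
These letters sum to $\mathbf 1$, and every entry of $z$ is at least $\theta$. If $v$ has zero sum, then (5) gives $F(z)\le\langle v,r\rangle^2/\theta\le\theta F_{W_1}$. Therefore
$$(1-3\theta)F_{W_1}\le F_{W^\downarrow}\le\big((1-2\theta)(1+\theta)+\theta\big)F_{W_1}\le F_{W_1}.$$
By Lemma 2, $W^\downarrow\preceq W_1$ and $\Delta(W^\downarrow,W_1)\le3\theta\log q$. Altogether, $\Delta(W^\downarrow,W^\uparrow)\le\epsilon/2+5\theta\log q\le\epsilon$. ∎

### D. Local moment matching

**Lemma 6.** *Let $k=\log_2(2/\theta)$. Every flat channel has weights that form both an $F$-sparsifier and a $G$-sparsifier, of size at most*
$$q\,(\log_2R+2)^{d}\binom{k+q}{d}.$$

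*Proof.* For a letter $w$, let $j$ be the first index of a largest entry, and let $\hat w=w/w_j$. Let $u_x$ be $\hat w_x$ rounded up to a power of two, with $u_x=0$ if $\hat w_x=0$. Group the letters into cells according to the pair $(j,u)$. By flatness, there are at most $q(\log_2R+2)^d$ cells.

Fix a cell. The polynomials of degree at most $k+1$ in the $d$ variables $(\hat w_x)_{x\ne j}$ form a space of dimension $\binom{k+q}{d}$. By Carathéodory's theorem for cones, there are non-negative weights on the cell, at most that many of them non-zero, such that
$$\sum_ys_y\,w_{yj}\,p(\hat w_y)=\sum_yw_{yj}\,p(\hat w_y)\tag{6}$$
for every such polynomial $p$. The polynomials of degree at most one give $\sum_ys_yw_y=\sum_yw_y$.

Let $\varphi$ have the form (2), and put $t=1-\langle P,\hat w\rangle/\langle P,u\rangle$. On the cell we have $u/2\le\hat w\le u$, so $0\le t\le1/2$, *whatever $P$ is*. The function
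$$p(\hat w)=\frac{A(\hat w)}{\langle P,u\rangle}\,(1+t+\dots+t^{k-1})=(1-t^k)\,\varphi(\hat w)$$
is a polynomial of degree at most $k+1$. Since $\varphi$ is non-negative and homogeneous of degree one,
$$(1-\theta/2)\,\varphi(w)\le w_j\,p(\hat w)\le\varphi(w).$$
By (6), each of $\sum_ys_y\varphi(w_y)$ and $\sum_y\varphi(w_y)$ is at least $1-\theta/2$ times the other. Summing over the cells gives (4) for both $F$ and $G$. ∎

*Proof of Theorem 3.* Apply Lemma 6 to $W_1$ and $W_2$, and then apply Lemma 5. By (3), both $k$ and $\log_2R+2$ are at most $C\Lambda$. The stated size follows from $q\le2^d$ and
$$\binom{k+q}{d}\le\big(2e(1+k/q)\big)^d.$$
All steps use rational arithmetic. The weights in a cell are a basic feasible solution of the linear system (6), written for the monomials. Such a solution can be found in polynomial time [21]. ∎

## IV. Lower bound on the sandwich size

### A. Main result

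**Theorem 7.** *There is an absolute constant $C_0$ with the following property. If $b\ge C_0\,q\log q$, then there is a channel $W$ with $q$ inputs such that every $V$ with $\Delta(W,V)\le\epsilon$ satisfies*
$$|V|\ge\Big(\frac{b^2}{C_0\,q}\Big)^{q-1}.$$

In this range $\Lambda\le2b$ and $q\le b$, so Theorems 3 and 7 match.

**Corollary 8.** *If $\log(1/\epsilon)\ge C_0\,q\log q$, then*
$$c\,\frac{\log^2(1/\epsilon)}{q}\le L^*(q,\epsilon)^{1/(q-1)}\le C\,\frac{\log^2(1/\epsilon)}{q}.$$

Equivalently, for large $L$ the optimal accuracy is $\exp\big(-\Theta(\sqrt q\,L^{1/(2q-2)})\big)$. This replaces the power-law $L^{-2/(q-1)}$.

The proof is a packing argument. The function $I(\cdot,W)$ determines a convolution of the letters of $W$ with a fixed kernel. The Fourier transform of this kernel decays only exponentially, so many channels can be told apart.

### B. Mutual information as a convolution

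Let $\psi(z)=e^{-z}-e^{-2z}$. For $u\in\mathbb R_+^q$, define
$$g(u)\triangleq\int_0^\infty\prod_x\psi(zu_x)\,\frac{dz}{z^2}.$$
This function is homogeneous of degree one and vanishes on noiseless letters. For a positive vector $a$, let $g_W(a)=\sum_yg(a\circ w_y)$, where $\circ$ is the entrywise product.

**Lemma 9.** $|g_W(a)-g_V(a)|\le2^{q+1}\|a\|_1\,\Delta(W,V)$.

*Proof.* Let $\phi(r)=r\log r$. Then
$$\phi(r)=\int_0^\infty\big(e^{-zr}-1+r(1-e^{-z})\big)\frac{dz}{z^2},$$
since both sides vanish at $0$ and $1$ and have second derivative $1/r$.

For $S\subseteq\mathcal X$, let $a^S$ be $a$ with the entries in $S$ doubled. Expanding the product gives
$$\prod_x\psi(za_xw_x)=\sum_S(-1)^{|S|}e^{-z\langle a^S,w\rangle}.$$
Since $q\ge2$, this alternating sum annihilates affine functions of $a^S$. Hence $g(a\circ w)=\sum_S(-1)^{|S|}\phi(\langle a^S,w\rangle)$.

Next, for every positive vector $a$,
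$$\sum_y\phi(\langle a,w_y\rangle)=\phi(\|a\|_1)-\|a\|_1\,I\big(a/\|a\|_1,W\big)+\sum_xa_x\sum_y\phi(w_{yx}).$$
Apply this to each $a^S$. The first term does not depend on $W$. The last is linear, and so cancels in the alternating sum. The claim follows, since $\|a^S\|_1\le2\|a\|_1$. ∎

For $t\in\mathbb R^d$, define
$$E(t)\triangleq e^{-(t_1+\dots+t_d)/q}\,(e^{t_1},\dots,e^{t_d},1),\qquad \kappa(t)\triangleq g(E(t)).$$
Note that $E(t)\circ E(\tau)=E(t+\tau)$. Let $\hat\kappa(\xi)=\int\kappa(t)e^{-i\langle\xi,t\rangle}dt$. The following estimates are proved in the Appendix.

**Lemma 10.** *We have*
$$0\le\kappa(t)\le\frac{q!}{\|E(t)\|_1^{d}},\qquad\int_{\mathbb R^d}\frac{dt}{\|E(t)\|_1}\le q^q,\qquad|\hat\kappa(\xi)|\ge(c/q)^q\,e^{-4\|\xi\|_1}.$$

### C. A large family of separated channels

Let $\beta=b/100$ and $h=q/\beta$. Let $\mathcal T=(h\mathbb Z)^d\cap[0,\beta]^d$ and $M=|\mathcal T|$. For $C_0$ large enough, we have $h\le1$ and
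$$(\beta^2/q)^d\le M\le\beta^{2d}\le e^\beta,\qquad\max\{2^{q+1},\,q^q,\,(q/c)^q\}\le e^\beta,\tag{7}$$
where $c$ is the constant of Lemma 10.

Let $J=\lceil e^\beta\rceil$. For $\lambda\in\{1/J,2/J,\dots,1\}^{\mathcal T}$, let $W_\lambda$ have the letters
$$e^{-2\beta}\lambda_\tau E(\tau),\qquad\tau\in\mathcal T,$$
completed by noiseless letters. This is possible by (7), since the entries of $E(\tau)$ lie in $[e^{-\beta},e^\beta]$.

**Lemma 11.** *If $\lambda\ne\lambda'$, then $\Delta(W_\lambda,W_{\lambda'})>4\epsilon$.*

*Proof.* Denote the distance by $\Delta$. We may assume that $\Delta\le1$. Define
$$\Phi(t)=\sum_{\tau\in\mathcal T}(\lambda_\tau-\lambda'_\tau)\,\kappa(t+\tau)=e^{2\beta}\big(g_{W_\lambda}(E(t))-g_{W_{\lambda'}}(E(t))\big).$$
By Lemma 9 and (7),
$$|\Phi(t)|\le e^{3\beta}\Delta\,\|E(t)\|_1.$$
By Lemma 10, (7), and $\|E(t+\tau)\|_1\ge e^{-\beta}\|E(t)\|_1$,
$$|\Phi(t)|\le e^{(q+1)\beta}\,\|E(t)\|_1^{-d}.$$
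Take the geometric mean of these two bounds, giving the second one weight $3/(2q)\le3/4$. This yields
$$|\Phi(t)|\le e^{6\beta}\Delta^{1/4}\|E(t)\|_1^{-1/2}.$$
Hence $\|\Phi\|_2\le e^{7\beta}\Delta^{1/4}$, by Lemma 10 and (7).

For the reverse bound, consider the cube $[-\pi/h,\pi/h]^d$. On it, $\|\xi\|_1\le\pi\beta$, and so $|\hat\kappa(\xi)|\ge e^{-14\beta}$. The functions $e^{i\langle\xi,\tau\rangle}$, $\tau\in\mathcal T$, are orthogonal on this cube. By Plancherel's theorem,
$$\|\Phi\|_2^2\ge e^{-28\beta}\,h^{-d}\,\|\lambda-\lambda'\|_2^2\ge e^{-28\beta}J^{-2}\ge e^{-32\beta}.$$
Thus $\Delta\ge e^{-92\beta}=e^{-0.92b}>4\epsilon$. ∎

*Proof of Theorem 7.* Suppose that every $W_\lambda$ is within $\epsilon$ of a channel with at most $L$ letters. We claim that $L\ge M/(400q)$. We may assume that $L\le M\le e^\beta$.

Let $Q=\lceil e^{3b}\rceil$. Round each row of each approximating channel to a probability vector whose $L$ entries are multiples of $1/Q$. A row moves by at most $L/Q\le e^{-2b}$ in total variation. By Lemma 1, the channel moves by at most $\omega(e^{-2b})\le\epsilon$.

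Each $W_\lambda$ is now within $2\epsilon$ of a rounded channel. By Lemma 11, distinct $\lambda$ give distinct rounded channels. There are at most $(Q+1)^{qL}\le e^{4bqL}$ rounded channels, and at least $e^{\beta M}$ choices of $\lambda$. The claim follows.

The theorem now follows from (7) and $400q\le800^d$, after enlarging $C_0$ if necessary. ∎

## V. Large input alphabets

### A. Main result

**Theorem 12.** *Every channel with $q$ inputs has an $\epsilon$-sandwich of size at most*
$$C\,(q/\epsilon)^3\log^4(q/\epsilon).$$
*A randomized algorithm finds one, with probability at least $0.8$, in time polynomial in $q$, $1/\epsilon$, and the input length.*

Together with the previous sections, this describes all regimes.

**Corollary 13.** *There is an absolute constant $\epsilon_0>0$ such that, for all $q\ge2$ and $\epsilon\le\epsilon_0$,*
$$c\le\frac{\log L^*(q,\epsilon)}{\min\{q\log\log(1/\epsilon),\ \log(q/\epsilon)\}}\le C.$$

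By Lemma 5, it suffices to find small sparsifiers of $W_1$ and $W_2$. We find them by sampling letters.

### B. Sampling letters

We use two published results. The *pseudo-dimension* of a family of real functions is the largest $n$ for which there are points $y_i$ and thresholds $t_i$, $1\le i\le n$, such that the family realizes all $2^n$ truth patterns of the inequalities $\varphi(y_i)>t_i$.

- *Relative approximation* [22]. Let a family of $[0,1]$-valued functions have pseudo-dimension at most $D\geq1$, and let $0<\alpha,\nu\le1/2$. Draw at least $CD\log(1/\nu)/(\alpha^2\nu)$ independent samples, and let $\hat{\mathbb E}$ denote the empirical mean. With probability at least $0.9$, every $\varphi$ in the family satisfies $|\hat{\mathbb E}\varphi-\mathbb E\varphi|\le\alpha(\hat{\mathbb E}\varphi+\mathbb E\varphi+\nu)$.
- *Sign patterns* [23]. Any $n\ge p$ real polynomials of degree at most $5$ in $p$ variables have at most $(Cn/p)^p$ sign patterns.

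Let $\mathcal F_1$ be the family of functions $y\mapsto F(w_y)$ on the letters of $W_1$, over all $P$ and $v$. Let $\mathcal F_2$ consist of the functions $y\mapsto G(w_y)$ on the letters of $W_2$, together with the $q$ functions $y\mapsto w_{yx}$. Positive numbers $\sigma_y$ are *sensitivity bounds* for such a family if each of its members satisfies $\varphi(y)\le\sigma_y\sum_{y'}\varphi(y')$ for all $y$.

**Lemma 14.** *Let $\sigma_y$ be sensitivity bounds for $\mathcal F_1$ or $\mathcal F_2$, with sum $\Sigma\ge2$. Draw $m=\lceil Cq\Sigma\log\Sigma/\theta^2\rceil$ independent letters with probabilities $\sigma_y/\Sigma$, and let $n_y$ count the draws of $y$. With probability at least $0.9$, the weights $s_y=n_y\Sigma/(m\sigma_y)$ form an $F$-sparsifier of $W_1$ or a $G$-sparsifier of $W_2$, respectively.*

*Proof.* For each member $\varphi$ that is not identically zero, put
$$\tilde\varphi(y)=\frac{\varphi(y)}{\sigma_y\sum_{y'}\varphi(y')}\in[0,1].$$
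Then $\mathbb E\tilde\varphi=1/\Sigma$, and
$$\hat{\mathbb E}\tilde\varphi/\mathbb E\tilde\varphi=\sum_ys_y\varphi(y)\Big/\sum_y\varphi(y).$$

If $\varphi$ has the form (2), then $\tilde\varphi(y)>t$ is equivalent to
$$\gamma A(w_y)-t\sigma_y\langle P,w_y\rangle>0,$$
where $\gamma=1/\sum_{y'}\varphi(y')$. Regard $\gamma$ as a free parameter. The left side is a polynomial of degree at most $5$ in $p=2q+1$ variables: $(\gamma,P,v)$ for $F$, and $(\gamma,P,f)$ for $G$, by (1). So the pseudo-dimension $n$ satisfies either $n<p$ or $2^n\le(Cn/p)^p+q$. In both cases, $n\le Cq$.

Apply relative approximation with $\nu=1/\Sigma$ and $\alpha=\theta/4$. For all $\varphi$, the ratio above is within $3\alpha/(1-\alpha)\le\theta$ of $1$. ∎

### C. Bounding the sensitivities

**Lemma 15.** *The family $\mathcal F_1$ has sensitivity bounds with $2\le\Sigma\le q^2/\theta$. The family $\mathcal F_2$ has sensitivity bounds with $2\le\Sigma\le Cq^2\Lambda$. Both are computable in polynomial time.*

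*Proof.* Consider $W_1$, and let $m_y>0$ be the least entry of $w_y$. By flatness, $m_y\le\langle P,w_y\rangle\le Rm_y$ for every $P$. Let
$$\mathsf M=\sum_y\frac{w_yw_y^T}{m_y},\qquad\tau_y=\frac{w_y^T\mathsf M^{+}w_y}{m_y},$$
where $\mathsf M^+$ is the pseudo-inverse. Then $\sum_y\tau_y=\operatorname{rank}\mathsf M\in[1,q]$. By the Cauchy–Schwarz inequality,
$$F(w_y)\le\frac{\langle v,w_y\rangle^2}{m_y}\le\tau_y\,v^T\mathsf Mv\le R\tau_yF_{W_1}.$$
Take $\sigma_y=R\tau_y$.

Now consider $W_2$. For $x<x'$, put
$$\mu_y^{xx'}=\min(P_xw_{yx},P_{x'}w_{yx'})\,(f_x-f_{x'})^2.$$
We have
$$\tfrac12\,\mu_y^{xx'}\le G(w_y)\quad\text{for each pair},\qquad G(w_y)\le\sum_{x<x'}\mu_y^{xx'}.\tag{8}$$
The first inequality follows by keeping only the terms $x$ and $x'$ in the minimum in (1). The second follows from the last expression in (1).

Fix $x<x'$. Divide the letters with $w_{yx}w_{yx'}>0$ into classes according to $\lfloor\log_2(w_{yx}/w_{yx'})\rfloor$. By flatness, there are at most $2\log_2R+2$ classes. For $y$ in a class $\mathcal C$, let
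$$\rho_y^{xx'}=w_{yx}\Big/\sum_{y'\in\mathcal C}w_{y'x}.$$
For the remaining letters $\mu_y^{xx'}=0$, and we set $\rho_y^{xx'}=0$. Within a class, $\mu_y^{xx'}/w_{yx}$ varies by a factor of at most $2$, whatever $P$ and $f$ are. Hence, by (8),
$$\mu_y^{xx'}\le2\rho_y^{xx'}\sum_{y'\in\mathcal C}\mu_{y'}^{xx'}\le4\rho_y^{xx'}G_{W_2}.$$
By (8) again, we may take
$$\sigma_y=4\sum_{x<x'}\rho_y^{xx'}+\sum_xw_{yx},$$
where the last sum covers the functions $y\mapsto w_{yx}$. For each pair, $\sum_y\rho_y^{xx'}$ is the number of non-empty classes. Thus $q\le\Sigma\le4q^2(\log_2R+1)+q$. ∎

*Proof of Theorem 12.* In both cases of Lemma 15, we have $\Sigma\le Cq^2/\theta$ or $\Sigma\le Cq^2\Lambda$, and hence $\Sigma\le Cq^2\Lambda/\epsilon$ and $\log\Sigma\le C\Lambda$. Lemma 14 gives sparsifiers of size at most $Cq^3\Lambda^4/\epsilon^3$. Apply Lemma 5. ∎

*Proof of Corollary 13.* The denominator is $\min\{q\log b,\Lambda\}$. Theorem 12 gives $\log L^*\le C\Lambda$. If $q\le b$, then Theorem 3 gives $\log L^*\le Cq\log b$. If $q>b$, then $q\log b\ge\Lambda/2$. This proves the upper bound.

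For the lower bound, let $q'$ be the largest integer in $[2,q]$ with $C_0q'\log q'\le b$. It exists if $\epsilon_0$ is small. Take the channel of Theorem 7 for $q'$ inputs, and extend it to $q$ inputs by repeating a row. An approximation of the extended channel restricts to an approximation of the original. Hence
$$\log L^*\ge(q'-1)\log\frac{b^2}{C_0q'}\ge\frac{q'}{4}\log b .$$
If $q'=q$, we are done. Otherwise, $b<C_0(q'+1)\log(q'+1)\le2C_0q'\log b$, and so $\log L^*\ge cb$. The identity channel shows that $\log L^*\ge\log q-\epsilon$. Together, these give $\log L^*\ge c\Lambda$. ∎

## VI. Evaluating recursively defined channels

### A. Main result

Let $K$ be a channel with outputs $(X_1,X_2,S)$, where $X_1,X_2\in\mathcal X$. Define $K[W,W']$ as follows: apply $K$ to the input, send $X_1$ and $X_2$ independently through $W$ and $W'$, and output $(Y_1,Y_2,S)$.

A *channel circuit* is a list of channels with input alphabet $\mathcal X$, called gates. Each gate is either given explicitly, or has the form $K[W,W']$ for an explicit $K$ and earlier gates $W,W'$. Explicit gates have depth zero. The output alphabet of a gate may be doubly exponential in its depth.

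In this section, $q$ is fixed and implied constants may depend on it. All input probabilities are rational, and time is counted in bit operations.

**Theorem 16.** *Let a channel circuit have depth $n$ and gates $W_1,\dots,W_m$, each described by at most $\ell$ bits. Given $B\geq1$, a deterministic algorithm computes channels $V_1,\dots,V_m$ with*
$$W_j\preceq V_j,\qquad\Delta(W_j,V_j)\le2^{-B},\qquad|V_j|=O\big((n+B)^{2(q-1)}\big),$$
*in time $m\cdot\operatorname{poly}(n+B+\ell)$.*

In particular, $I(P,V_j)-2^{-B}\le I(P,W_j)\le I(P,V_j)$ for every $P$. Density evolution for a fixed regular LDPC ensemble is such a circuit, with a constant number of gates per iteration. We give two other consequences.

**Corollary 17.** *Let $\mathcal X$ be an abelian group of fixed order $q$, and let $W$ be described by $\ell$ bits. The symmetric capacities of all $N=2^n$ synthetic channels of $W$ can be computed deterministically to within $2^{-B}$, in time $N\cdot\operatorname{poly}(n+B+\ell)$.*

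To see what this means for code construction, let $H_i$ be the conditional entropy of synthetic channel $i$ under uniform input. Computing the $H_i$ to within $\gamma/4$ yields an information set $\mathcal A$ with
$$\{i:H_i\le\gamma/2\}\subseteq\mathcal A\subseteq\{i:H_i\le\gamma\}.$$
The error probability of a synthetic channel is at most $H_i$. So successive cancellation fails with probability at most $N\gamma$, on average over the frozen symbols. For inverse-polynomial $\gamma$, the time is $N\operatorname{polylog}N$. The rate is at least that of the exact construction with threshold $\gamma/2$.

For the second consequence, consider a *stationary hidden Markov process* with $r$ states. It is specified by a kernel $T(s',y|s)$ and a stationary law for the states. The state $S_0$ has the stationary law, and $(S_t,Y_t)$ is drawn from $T(\cdot,\cdot|S_{t-1})$.

**Corollary 18.** *Fix $r$. The entropy rate $\lim_nH(Y_1^n)/n$ of every stationary hidden Markov process with $r$ states can be computed deterministically to within $2^{-B}$, in time polynomial in $B$ and in the input length.*

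No positivity, irreducibility or mixing is assumed.

### B. Propagation of errors

Part (a) of the next lemma is known; see [11], [12]. The lemma allows $K$ to have any finite input alphabet.

**Lemma 19.** *(a) If $W\preceq V$ and $W'\preceq V'$, then $K[W,W']\preceq K[V,V']$.*

*(b) For any four channels, $\Delta(K[W,W'],K[V,V'])\le2\Delta(W,V)+2\Delta(W',V')$.*

*Proof.* It suffices to replace one channel at a time, say $W$ by $V$. Let $X$ be the input of $K$, and let $O=(Y_2,S)$.

For (a), write $I(U;Y_1,O)=I(U;O)+I(U;Y_1|O)$. Given $O$, the variables $U-X_1-Y_1$ form a Markov chain whose last step is $W$. So the second term does not decrease under the replacement, and the first is unchanged.

For (b), write
$$I(X;Y_1,O)=I(X;O)+I(X_1;Y_1|O)-I(X_1;Y_1|X,O).$$
Each of the last two terms is an average of values $I(P,W)$, and so changes by at most $\Delta(W,V)$. ∎

*Proof of Theorem 16.* Let $\epsilon=2^{-B}4^{-n-1}$, and process the gates in order. For an explicit gate, start from the gate itself. For a gate $K[W_i,W_{i'}]$, start from $K[V_i,V_{i'}]$.

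By Theorem 3, compute the upper member of an $(\epsilon/2)$-sandwich of this channel. It has $L=O((n+B)^{2(q-1)})$ letters. Round its entries down to multiples of $2^{-p}$, and give the remainders to $q$ new noiseless letters. Call the result $V_j$. As in Lemma 4, the rounding is an upgrade. By Lemma 1, it costs at most $\omega(L2^{-p})\le\epsilon/2$, for a suitable $p=O(n+B)$.

Every $V_j$ has a description of length $\operatorname{poly}(n+B)$, which gives the running time. By Lemma 19(a) and induction, $W_j\preceq V_j$. Let $e_k$ be the largest error at depth at most $k$. Then $e_0\le\epsilon$, and Lemma 19(b) gives $e_k\le4e_{k-1}+\epsilon$. Hence $e_n\le4^{n+1}\epsilon=2^{-B}$. ∎

*Proof of Corollary 17.* Let $U$ be uniform on $\mathcal X$. The minus transform of $W$ is $K[W,W]$, where $K$ maps $x$ to $(X_1,X_2)=(x+U,U)$ and $S$ is constant. For the plus transform, $K$ maps $x$ to $(U+x,x)$, with $S=U$. The polarization tree is thus a circuit of depth $n$ with $2N-1$ gates. Apply Theorem 16 with $B+1$ in place of $B$, and evaluate the required logarithms to $O(n+B)$ bits. ∎

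### C. Hidden Markov processes

*Proof of Corollary 18.* We may assume that $r\ge2$. For $k\ge0$ and $n=2^k$, define
$$A_k=H(Y_1^n|S_0,S_n),\qquad J_k=I(S_n;Y_1^{2n}|S_0,S_{2n})\in[0,\log r].$$
Given $S_0,S_n,S_{2n}$, the two halves of $Y_1^{2n}$ are independent, and each depends only on its own boundary states. By stationarity, $A_{k+1}=2A_k+J_k$. Also, $0\le H(Y_1^n)-A_k\le2\log r$. Therefore the entropy rate equals
$$A_0+\sum_{k\ge0}2^{-k-1}J_k.\tag{9}$$
The term $A_0$ is explicit. It suffices to compute $J_k$ to within $2^{-B'}$ for all $k<B'$, where $B'=B+O(1)$.

Let $\mathcal X$ be the set of pairs of states, so that $q=r^2$. Let $W_k$ be the channel from $(S_0,S_n)$ to $Y_1^n$. Then
$$W_{k+1}=K_k[W_k,W_k].$$
Here $K_k$ takes $(s,s'')$, draws the middle state $s'$ from its conditional law given the endpoints, and outputs $X_1=(s,s')$ and $X_2=(s',s'')$. For pairs that the chain cannot connect, define the rows of $W_0$ and $K_k$ arbitrarily, and those of $W_{k+1}$ by the recursion. Such rows are never used from a pair that the chain can connect.

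The exact entries of $K_k$ may have exponentially many bits, so we approximate them. Compute the $2^k$-step state transition matrices by repeated squaring, in floating point with $p$-bit mantissas. No subtraction occurs. Hence zero entries are exact, and all other entries have relative error $O(2^{k-p})$, provided $p-k$ exceeds a constant. The exponents have polynomial length.

For $\delta=2^{-O(B')}$ as small as needed below, we thus obtain in polynomial time rational approximations of the rows of $K_k$, and of the law of $(S_0,S_n,S_{2n})$, to within total variation $\delta$. Run the recursion with the approximate $K_k$. By induction, the rows of its $k$-th channel are within total variation $2^k\delta$ of those of $W_k$. By Lemma 1 and Theorem 16, we can compute in polynomial time channels $V_k$ with
$$\Delta(W_k,V_k)\le2^{-B'}/16,\qquad k<B'.$$

Finally, $J_k$ is determined by $W_k$ and the law of $(S_0,S_n,S_{2n})$. Given the endpoints, the channel from $S_n$ to $Y_1^{2n}$ has the form $K[W_k,W_k]$. By Lemma 19(b), replacing $W_k$ by $V_k$ changes $J_k$ by at most $2^{-B'}/4$. Since $J_k$ is a difference of two conditional entropies of $S_n$, Lemma 1 shows that using the approximate law of the states changes it by at most $2\omega(\delta)\le 2^{-B'}/4$. What remains is an explicit sum with polynomially many terms, which we evaluate to within $2^{-B'}/2$. ∎

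## Appendix: Proof of Lemma 10

Since $0\le\psi(z)\le ze^{-z}$, we have for positive $u$
$$0\le g(u)\le\prod_xu_x\int_0^\infty z^{q-2}e^{-z\|u\|_1}\,dz=\frac{(q-2)!\,\prod_xu_x}{\|u\|_1^{d}}.$$
The entries of $E(t)$ have product $1$, which gives the first claim.

For the second claim, substitute $r_x=e^{t_x}$ and use Dirichlet's integral:
$$\int_{\mathbb R^d}\frac{dt}{\|E(t)\|_1}=\int_{\mathbb R_+^d}\frac{\prod_{x\le d}r_x^{1/q-1}}{1+\sum_{x\le d}r_x}\,dr=\Gamma(1/q)^q\le q^q.$$
Since $\|E(t)\|_1\ge1$, the first two claims show that $\kappa$ is bounded and integrable.

For the third claim, note that for $0<\operatorname{Re}s<1$,
$$m(s)\triangleq\int_0^\infty\psi(r)\,r^{-s-1}\,dr=\frac{(2^s-1)\,\Gamma(1-s)}{s}.$$
Put $\xi_q=-(\xi_1+\dots+\xi_d)$ and $s_x=1/q+i\xi_x$, so that $\sum_{x=1}^qs_x=1$. By the homogeneity of $g$ and Fubini's theorem,
$$\hat\kappa(\xi)=\int_0^\infty\frac{\psi(z)}{z^2}\prod_{x\le d}\Big(\int_{\mathbb R}\psi(ze^{t})\,e^{-s_xt}\,dt\Big)dz .$$
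Each inner integral equals $z^{s_x}m(s_x)$. The remaining integral over $z$ is then $m(s_q)$. Thus
$$\hat\kappa(\xi)=\prod_{x=1}^qm(s_x).$$

We have $|2^{s_x}-1|\ge2^{1/q}-1\ge(\log2)/q$ and $|s_x|\le1+|\xi_x|$. The real part of $1-s_x$ lies in $[1/2,1]$. Since $\Gamma$ has no zeros, Stirling's formula gives $|\Gamma(1-s_x)|\ge c\,e^{-\pi|\xi_x|/2}$, uniformly in $q$. Hence
$$|m(s_x)|\ge(c/q)\,e^{-2|\xi_x|}.$$
The claim follows from $\sum_{x=1}^q|\xi_x|\le2\|\xi\|_1$. ∎
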